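\documentclass[11pt, twoside]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[british]{babel}
\usepackage[margin=33mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hq}{/\!\!/}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Compact semistable quotients are good quotients]{A short proof that compact semistable quotients are good quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Greb's theorem that a compact semistable quotient of an analytically Zariski-open subset of a normal $G$-variety is a good quotient. Compactness implies directly that the subset is semialgebraic, and hence Zariski-open. The algebraic structure on the quotient is then glued from \'etale slices. This second step does not need compactness: a normal $G$-variety has a good quotient as soon as its associated complex space has a semistable quotient.
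\end{abstract}

\maketitle

\section{Introduction}

Let a complex reductive group $G$ act on an algebraic variety. There are two ways to divide an invariant open subset by $G$. Geometric Invariant Theory asks for a \emph{good quotient}, which is modelled on invariant regular functions on affine varieties. Complex analysis asks for an \emph{analytic Hilbert quotient}, or \emph{semistable quotient}, which is modelled on invariant holomorphic functions on Stein spaces \cite{Snow, Hei, HMP}. Quotients of the second kind arise in K\"ahler reduction, and they define the class $\mathscr{Q}_G$ of complex spaces on which Nemirovski studied the Levi problem \cite{Nem}.

Greb proved that the compact members of $\mathscr{Q}_G$ are good quotients of Zariski-open subsets of representations. He deduced this from the following comparison of the two theories \cite[Thm.~1.1]{Greb}, which is the subject of this note.

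\begin{thm}[Greb]\label{main}
Let $X$ be a normal variety with an algebraic action of a complex reductive group $G$, and let $\Sigma\subsetneq X^{\an}$ be an invariant analytic subset. Suppose that $U=X^{\an}\setminus\Sigma$ has an analytic Hilbert quotient $\pi\colon U\to Q$ with $Q$ compact. Then:
\begin{enumerate}
\item[(\ref{main}.1)] $Q$ is Moishezon, and is the analytification of a complete algebraic space;
\item[(\ref{main}.2)] $\Sigma$ is Zariski-closed in $X$;
\item[(\ref{main}.3)] $\pi$ is the analytification of a good quotient.
\end{enumerate}
\end{thm}

In \cite{Greb} the variety is also assumed to be $G$-irreducible; we do not need this. The case of projective $Q$ was settled in \cite{Gre10a}, building on \cite{Gre10b}, and geometric quotients by $\C^*$, $(\C^*)^2$ and $SL_2(\C)$ go back to Bia{\l}ynicki-Birula and Sommese \cite{BBS83, BBS85}. For the classification of good quotients themselves, see the survey \cite{BB} and the recent work \cite{Zhang}.

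The only earlier proof of Theorem~\ref{main} known to us is Greb's. After a reduction to connected groups it has four stages. First, descent of invariant meromorphic functions and Rosenlicht's theorem show that $Q$ is Moishezon, so that Artin's theorem makes it an algebraic space. Second, Chow varieties and a Noetherian induction show that $U$ is Zariski-open. Third, an argument with families of cycles from \cite{Gre10a} shows that $\pi$ is algebraic. Fourth, a slice theorem and the Luna stratification show that $\pi$ is affine, and an existence criterion of Bia{\l}ynicki-Birula and \'Swi\k{e}cicka finishes the proof.

Our proof has two steps. The first is the observation that finitely many small balls meet all orbits in $U$. So $U$ is semialgebraic, and (\ref{main}.2) follows. The second is the next theorem, in which there is no compactness assumption.

\begin{thm}\label{comparison}
Let $U$ be a normal $G$-variety, and let $\pi\colon U^{\an}\to Q$ be an analytic Hilbert quotient. Then there are a good quotient $f\colon U\to M$, with $M$ a separated algebraic space of finite type, and an isomorphism $M^{\an}\cong Q$ under which $f^{\an}=\pi$.
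\end{thm}

Greb constructs his slices once $Q$ and $\pi$ are known to be algebraic. We construct them first and use them as an atlas for $Q$. This gives the algebraic space, the algebraicity of $\pi$ and its affineness all at once, and (\ref{main}.1) comes out at the end. Artin's theorem, Rosenlicht quotients, Chow varieties, descent of meromorphic functions, the Luna stratification and existence criteria for good quotients are all avoided. We use no result of \cite{Greb, Gre10a, Gre10b}, and $G$ may be disconnected throughout.

The individual tools are known, and we include their proofs. Lemma~\ref{fundamental} is the holomorphic form of Luna's fundamental lemma \cite{Luna73, Snow}, and we prove it by Heinzner's method of orbit convexity \cite{Hei}. Lemma~\ref{chow} is a semialgebraic Chow theorem, cf.~\cite{FL, PS}; results of this type are a familiar source of algebraicity in Hodge theory \cite{BKT}. Lemma~\ref{slice} is Luna's construction of a slice. Shrinking a slice by a constructibility argument is taken from \cite[Prop.~3.11]{Greb}, and gluing slices by an \'etale equivalence relation follows \cite{KM, AFS}. What is new here, as far as we know, is the observation that $U$ is semialgebraic, the reversed order of the argument, and the resulting Theorem~\ref{comparison}. The last section recalls the application to $\mathscr{Q}_G$.

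\section{Preliminaries}

A \emph{variety} is a reduced scheme of finite type over $\C$, possibly reducible. Complex spaces are reduced, Hausdorff and second countable, and analytic subsets are closed. Topological terms refer to the Euclidean topology unless we say otherwise. The group $G$ is a reductive linear algebraic group over $\C$. By a \emph{$G$-space} we mean an invariant open subset of $X^{\an}$ for some $G$-variety $X$. Orbits in a $G$-space are locally closed submanifolds, closed orbits are analytic subsets, and the boundary of an orbit consists of orbits of smaller dimension.

\subsection{Good quotients and analytic Hilbert quotients}

An invariant morphism $f\colon U\to M$ from a $G$-variety to an algebraic space is a \emph{good quotient} if it is affine and $\mathscr{O}_M=(f_*\mathscr{O}_U)^G$. For an affine $G$-variety $Y$, the map to $Y\hq G=\Spec\C[Y]^G$ is an example.

An invariant holomorphic surjection $\pi\colon U\to Q$ from a $G$-space to a complex space is an \emph{analytic Hilbert quotient} if $\mathscr{O}_Q=(\pi_*\mathscr{O}_U)^G$ and $Q$ is covered by open Stein subsets with Stein preimages. This is a local condition on $Q$, and it forces $U$ to be Hausdorff. Unions of fibres of $\pi$ are called \emph{saturated}. We need the following basic properties. See \cite{HMP, Snow} for the first three, and \cite{Luna76}, \cite[\S6.4]{Hei} for the last.
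\begin{enumerate}
\item[(H1)] Invariant holomorphic maps on $U$ factor uniquely through $\pi$. In particular, $\pi$ is unique up to unique isomorphism.
\item[(H2)] We have $\pi(u)=\pi(v)$ if and only if $\overline{Gu}\cap\overline{Gv}\neq\emptyset$. Each fibre contains exactly one closed orbit. It lies in the closure of every orbit in the fibre, and its points have reductive stabilisers.
\item[(H3)] The image of an invariant analytic subset of $U$ is analytic in $Q$.
\item[(H4)] For an affine $G$-variety $Y$, the map $Y^{\an}\to(Y\hq G)^{\an}$ is an analytic Hilbert quotient.
\end{enumerate}

The following consequence is well known.

\begin{lemma}\label{saturated}
Let $\pi\colon U\to Q$ be an analytic Hilbert quotient. An invariant open set $N\subset U$ that contains the closed orbit over $q\in Q$ contains $\pi^{-1}(W)$ for some open neighbourhood $W$ of $q$.
\end{lemma}

\begin{proof}
If the closed invariant set $A=U\setminus N$ meets a fibre, then it contains the closed orbit of that fibre, by (H2). So $A$ misses $\pi^{-1}(q)$. If the lemma fails, there are points $q_n\neq q$ converging to $q$ whose closed orbits $O_n$ lie in $A$. The family $(O_n)$ is locally finite: along $\pi^{-1}(q)$ because $A$ is closed, and elsewhere because $q_n\to q$. Hence $\bigcup O_n$ is an invariant analytic set. Its image $\{q_n\}$ is not closed, which contradicts (H3).
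\end{proof}

\begin{lemma}[Holomorphic fundamental lemma]\label{fundamental}
Let $p\colon Y\to Z$ and $\pi\colon U\to Q$ be analytic Hilbert quotients, and let $\varphi\colon Y\to U$ be equivariant and locally biholomorphic. Suppose that $\varphi$ maps the orbit $Gy$ injectively onto a closed orbit. Then there are open sets $V\ni p(y)$ in $Z$ and $W$ in $Q$ such that $\varphi$ maps $p^{-1}(V)$ biholomorphically onto $\pi^{-1}(W)$.
\end{lemma}

\begin{proof}
Put $x=\varphi(y)$. All orbits in the closed set $\varphi^{-1}(Gx)$ have the dimension of $Gx$, so $Gy$ is closed. We first find an invariant neighbourhood of $Gy$ on which $\varphi$ is injective.

Let $K\subset G$ be a maximal compact subgroup, so that $G=K\exp(i\mathfrak{k})$. Let $U_0$ be a saturated open Stein neighbourhood of $Gx$. On $U_0$, take a non-negative continuous plurisubharmonic exhaustion, and a finite sum $\sum|h_j|^2$ with holomorphic $h_j$ whose common zero set is $Gx$. Averaging over $K$ gives $K$-invariant continuous plurisubharmonic functions $\rho,\sigma\geq0$ such that $\rho$ is an exhaustion and $\sigma^{-1}(0)=Gx$.

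Fix $c>\rho(x)$. The set $C=Gx\cap\{\rho\leq c\}$ is compact and $K$-stable, and so is its preimage in $Gy$. The local homeomorphism $\varphi$ is injective on this preimage, hence on a $K$-stable open neighbourhood $N$ of it. As $n\to\infty$, the compact sets $\{\rho+n\sigma\leq c\}$ decrease to $C$. So for large $n$ the open set $\Omega=\{\rho+n\sigma<c\}$ lies in $\varphi(N)$. Replace $N$ by $N\cap\varphi^{-1}(\Omega)$. Then $y\in N$, and $\varphi\colon N\to\Omega$ is a homeomorphism.

We claim that $\varphi$ is injective on $GN$. Let $a,b\in N$ and $g\in G$ satisfy $\varphi(ga)=\varphi(b)$; we must show that $ga=b$. Since $N$ is $K$-stable, we may assume that $g=\exp(i\xi)$ with $\xi\in\mathfrak{k}$. The function $z\mapsto(\rho+n\sigma)(\exp(z\xi)\varphi(a))$ is subharmonic on $\C$ and independent of $\operatorname{Re}z$, so it is a convex function of $\operatorname{Im}z$. It is less than $c$ at $0$ and at $i$. Therefore the path $\exp(it\xi)\varphi(a)$, $0\leq t\leq1$, stays in $\Omega$. Its lift to $N$ runs from $a$ to $b$. By uniqueness of path lifting, this lift is $\exp(it\xi)a$, and so $ga=b$.

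By Lemma~\ref{saturated}, $GN$ contains $p^{-1}(V')$ for some open $V'\ni p(y)$. By the same lemma, $\varphi(p^{-1}(V'))$ contains $\pi^{-1}(W)$ for some open $W\ni\pi(x)$. Take $V=V'\cap\psi^{-1}(W)$, where $\psi\colon Z\to Q$ is the map induced by $\varphi$.
\end{proof}

\subsection{A criterion for algebraicity}

A subset of a variety is \emph{semialgebraic} if its intersection with each affine chart, embedded as a closed subvariety of some $\C^n=\R^{2n}$, is semialgebraic. Every point has a basis of semialgebraic open neighbourhoods. By the Tarski--Seidenberg theorem, a set defined from semialgebraic sets and morphisms by a first-order formula is again semialgebraic. We also use two standard facts \cite[\S\S2.8--2.9]{BCR}. A semialgebraic subset of $\R^m$ is a finite union of connected real-analytic submanifolds. If its interior is empty, then a non-zero polynomial vanishes on it.

\begin{lemma}\label{chow}
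An analytic subset $A$ of a variety that is semialgebraic is Zariski-closed.
\end{lemma}

\begin{proof}
We may assume that the variety is $\C^n$. By Baire's theorem and the identity theorem, a connected real-analytic submanifold contained in $A$ lies in one irreducible component of $A$. So $A$ has finitely many components. Let $A'$ be one of them, of dimension $d$.

Choose affine coordinates centred at a general point of $A'$ such that, in a small polydisc, $A$ coincides with $A'$ and is the graph of a holomorphic map $(h_1,\dots,h_{n-d})$ on a polydisc $\Delta\subset\C^d$. This graph is semialgebraic. Hence the restrictions of $\operatorname{Re}h_j$ and $\operatorname{Im}h_j$ to $\Delta\cap\R^d$ satisfy non-trivial polynomial equations over $\R[t_1,\dots,t_d]$. The complex-valued real-analytic functions on $\Delta\cap\R^d$ form an integral domain, into which $\mathscr{O}(\Delta)$ injects. It follows that each $h_j$ is algebraic over $\C(t_1,\dots,t_d)$.

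The Zariski closure $B$ of the graph has coordinate ring $\C[t,h]\subset\mathscr{O}(\Delta)$, so it is an irreducible variety of dimension $d$. Now $A'$ and $B^{\an}$ are irreducible analytic sets of dimension $d$ whose intersection has dimension $d$. Thus $A'=B^{\an}$.
\end{proof}

\subsection{Facts from algebraic geometry}

Apart from Chevalley's theorem on constructible sets, we use the following.
\begin{enumerate}
\item[(A1)] A constructible subset of a variety is Zariski-open if it is open. A morphism of $\C$-schemes of finite type is separated, proper, \'etale, a closed immersion or an isomorphism if and only if its analytification is \cite[Exp.~XII, \S\S2--3]{SGA1}.
\item[(A2)] Let a connected linear algebraic group act on a normal separated variety. Then each point has a stable Zariski-open neighbourhood that embeds equivariantly, as a locally closed subvariety, in the projective space of a rational representation \cite{Sum}.
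\item[(A3)] Let $R\subset Z\times Z$ be a closed \'etale equivalence relation on a variety. Then the quotient sheaf $Z/R$ is a separated algebraic space of finite type with \'etale cover $Z$, and its analytification is $Z^{\an}/R^{\an}$. Affineness of a morphism is \'etale local on the target \cite[Chs.~I--II]{Knu}.
\item[(A4)] An integral separated algebraic space of finite type over $\C$ receives a projective birational morphism from a quasi-projective variety (Chow's lemma, \cite[Thm.~IV.3.1]{Knu}).
\end{enumerate}

\section{Proof of the main result}

We prove (\ref{main}.2) first, then Theorem~\ref{comparison}, and finally the two remaining assertions.

\subsection{Proof of (\ref{main}.2): $\Sigma$ is algebraic}

Normality is not needed in this step.

\begin{thm}\label{open}
Let $X$ be a $G$-variety and $\Sigma\subset X^{\an}$ an invariant analytic subset. If $U=X^{\an}\setminus\Sigma$ has an analytic Hilbert quotient $\pi\colon U\to Q$ with $Q$ compact, then $\Sigma$ is Zariski-closed.
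\end{thm}

\begin{proof}
For each $q\in Q$, choose a semialgebraic open subset $B_q$ of $X$ that is contained in $U$ and meets the closed orbit over $q$. By Lemma~\ref{saturated}, $GB_q$ contains the preimage of a neighbourhood of $q$. Finitely many of these neighbourhoods cover $Q$, so
\[
U=G\cdot(B_{q_1}\cup\dots\cup B_{q_r}).
\]
Thus $U$ is the image of a semialgebraic set under the action morphism $G\times X\to X$. Its complement $\Sigma$ is therefore semialgebraic, and Lemma~\ref{chow} applies.
\end{proof}

\subsection{\'Etale slices}

In this subsection and the next, $U$ is a normal $G$-variety and $\pi\colon U^{\an}\to Q$ is an analytic Hilbert quotient. Since $U^{\an}$ is Hausdorff, $U$ is separated.

\begin{lemma}\label{slice}
Let $x\in U$ have reductive stabiliser $H$. Then there are an affine $G$-variety $Y$, an equivariant \'etale morphism $\varphi\colon Y\to U$, and a point $y\in\varphi^{-1}(x)$ with stabiliser $H$.
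\end{lemma}

\begin{proof}
By (A2), $x$ has an $H^0$-stable Zariski-open neighbourhood $A_0$ that is locally closed in the projective space of an $H^0$-module. Some homogeneous form of positive degree vanishes on $\overline{A_0}\setminus A_0$ but not at the fixed point $x$. By complete reducibility we may take it to be an $H^0$-eigenvector. Its non-vanishing locus in $\overline{A_0}$ is an $H^0$-stable affine neighbourhood of $x$ in $U$. The intersection $A$ of the finitely many $H$-translates of this neighbourhood is affine and $H$-stable.

Let $\mathfrak{m}\subset\C[A]$ be the ideal of $x$. Split the $H$-linear surjection $\mathfrak{m}\to T_x^*(Gx)$, and let $f_1,\dots,f_d$ be a basis of the image of the splitting; here $d=\dim G-\dim H$. These functions define an $H$-stable closed subscheme $S\subset A$. Since $H$ is reductive, $Y=G\times_HS$ is affine. Put $\varphi([g,s])=gs$ and $y=[e,x]$. The orbit $Gy$ is closed, and $G_y=H$.

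The substitution $u=gs$ identifies $G\times S$ with the subscheme of $\{(g,u)\in G\times U\mid g^{-1}u\in A\}$ given by the $d$ equations $f_j(g^{-1}u)=0$. At $(e,x)$ their differentials in the direction of $G$ are independent. By the Jacobian criterion, $G\times S\to U$ is smooth of relative dimension $\dim H$ at $(e,x)$. As $G\times S\to Y$ is an $H$-torsor, $\varphi$ is \'etale at $y$.

The locus where $\varphi$ is not \'etale is Zariski-closed, invariant and disjoint from the closed orbit $Gy$. So some $h\in\C[Y]^G$ vanishes on it and has $h(y)=1$. Replace $Y$ by $\{h\neq0\}$. This scheme is \'etale over $U$, and hence reduced.
\end{proof}

\begin{prop}\label{atlas}
There are an affine $G$-variety $Y$, with quotient $p\colon Y\to Z=Y\hq G$, and a surjective equivariant \'etale morphism $\varphi\colon Y\to U$ such that the induced map $\psi\colon Z^{\an}\to Q$ is locally biholomorphic and
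\begin{equation}\label{cartesian}
(p,\varphi)\colon Y^{\an}\longrightarrow Z^{\an}\times_QU^{\an}
\end{equation}
is biholomorphic.
\end{prop}

\begin{proof}
We first note that the points of $U$ with closed orbit form a constructible set. Indeed, $E=\{(u,v)\mid\pi(u)=\pi(v)\}$ is analytic in $U\times U$. By (H2) it is also given by the first-order condition $\overline{Gu}\cap\overline{Gv}\neq\emptyset$, so it is Zariski-closed by Lemma~\ref{chow}. By (H2) again, $Gu$ fails to be closed exactly when there is a $v$ with $(u,v)\in E$ and $\dim Gv<\dim Gu$. This is a constructible condition on $u$, by Chevalley's theorem.

Now let $x\in U$ have a closed orbit. Its stabiliser is reductive, so Lemma~\ref{slice} gives $\varphi\colon Y\to U$ and $y$. Write $p\colon Y\to Z=Y\hq G$, and set
\[
Y^\circ=\{y'\in Y\mid G\varphi(y')\text{ is closed in }U\text{ and }G_{y'}=G_{\varphi(y')}\}.
\]
This set contains $y$. The condition on stabilisers fails precisely on the projection to $Y$ of the constructible set $\{(g,y')\mid gy'\neq y',\ g\varphi(y')=\varphi(y')\}$. Hence $Y^\circ$ and $p(Y^\circ)$ are constructible.

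By (H4), Lemma~\ref{fundamental} applies at each point of $Y^\circ$. So every point of $p(Y^\circ)$ has an open neighbourhood $V$ such that
\begin{equation}\label{local}
\varphi\text{ maps }p^{-1}(V)\text{ biholomorphically onto }\pi^{-1}(W)\text{ for some open }W\subset Q.
\end{equation}
Every closed orbit in $p^{-1}(V)$ is then mapped injectively onto an orbit that is closed in $\pi^{-1}(W)$, and hence in $U$. Thus $V\subset p(Y^\circ)$. It follows that $p(Y^\circ)$ is open, and so Zariski-open by (A1).

Replace $Z$ by an affine Zariski-open neighbourhood of $p(y)$ in $p(Y^\circ)$, and $Y$ by its preimage. Then $Z$ is covered by open sets $V$ satisfying \eqref{local}. By (H1), $\psi$ maps each such $V$ biholomorphically onto the corresponding $W$. Hence $\psi$ is locally biholomorphic and \eqref{cartesian} is biholomorphic. The image $\varphi(Y)$ is Zariski-open and saturated, and it contains $x$.

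As $x$ varies these images cover $U$, because every fibre of $\pi$ contains a closed orbit. Finitely many suffice, since $U$ is Noetherian. Take the disjoint union of the corresponding varieties $Y$.
\end{proof}

\subsection{Construction of the good quotient}

\begin{proof}[Proof of Theorem~\ref{comparison}]
Take $Y$, $Z$, $p$, $\varphi$ and $\psi$ from Proposition~\ref{atlas}. The scheme $Y'=Y\times_UY$ is closed in $Y\times Y$ and \'etale over $Y$, so it is an affine $G$-variety. Put $R=Y'\hq G$. The invariant morphism $p\times p\colon Y'\to Z\times Z$ induces $j\colon R\to Z\times Z$.

By \eqref{cartesian},
\[
(Y')^{\an}=(Z^{\an}\times_QZ^{\an})\times_QU^{\an}.
\]
The projection of this space to $Z^{\an}\times_QZ^{\an}$ is the pull-back of $\pi$ along a locally biholomorphic map, so it is an analytic Hilbert quotient. By (H4) and (H1), $j^{\an}$ therefore identifies $R^{\an}$ with the closed subspace $Z^{\an}\times_QZ^{\an}$ of $Z^{\an}\times Z^{\an}$. By (A1), $j$ is a closed immersion and both projections $R\to Z$ are \'etale. The axioms of an equivalence relation hold for $R$ on closed points. They then hold scheme-theoretically, because $Z$, $R$ and $R\times_ZR$ are reduced.

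By (A3) we obtain a separated algebraic space $M=Z/R$ of finite type, with an \'etale cover $\eta\colon Z\to M$. Since $\psi$ is surjective and locally biholomorphic, $M^{\an}=Q$ and $\eta^{\an}=\psi$.

The two pull-backs of $\eta\circ p$ to $Y\times_UY$ agree, because $p\times p$ factors through $R$. As $\varphi$ is an \'etale cover, $\eta\circ p=f\circ\varphi$ for a unique morphism $f\colon U\to M$. This morphism is invariant, and $f^{\an}=\pi$; both statements can be checked after composing with $\varphi$.

Finally, $Z\times_MU$ is a closed subscheme of $Z\times U$, and the morphism $(p,\varphi)\colon Y\to Z\times_MU$ has analytification \eqref{cartesian}. By (A1) it is an isomorphism. So the base change of $f$ along $\eta$ is the good quotient $p\colon Y\to Z$. Affineness and the equality $\mathscr{O}_M=(f_*\mathscr{O}_U)^G$ are \'etale local on $M$. Hence $f$ is a good quotient.
\end{proof}

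\subsection{Proof of (\ref{main}.1) and (\ref{main}.3)}

By Theorem~\ref{open}, $U$ is a Zariski-open subset of $X$, and thus a normal $G$-variety. Theorem~\ref{comparison} gives a good quotient $f\colon U\to M$ with $M^{\an}=Q$ and $f^{\an}=\pi$. This is (\ref{main}.3).

Let $M_0$ be an irreducible component of $M$, and choose $M_0'\to M_0$ as in (A4). The space $(M_0')^{\an}$ is proper over the compact space $Q$, so the quasi-projective variety $M_0'$ is projective. Consequently $M_0$ is complete, and $M_0^{\an}$ is bimeromorphic to a projective variety. This proves (\ref{main}.1), and with it Theorem~\ref{main}. \qed

\subsection{Examples and remarks}

\begin{ex}
Assertion (\ref{main}.2) needs compactness: take $G$ trivial, $X=\C$ and $\Sigma=\mathbb{Z}$. By Theorem~\ref{comparison}, this is the only way in which (\ref{main}.3) can fail for non-compact $Q$. Whenever $\Sigma$ is algebraic, $\pi$ comes from a good quotient.
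\end{ex}

\begin{ex}
For non-compact $Q$, the algebraic structure in Theorem~\ref{comparison} cannot be prescribed in advance. If $G$ is trivial, then $(z,w)\mapsto(z,w+e^z)$ is an analytic Hilbert quotient $\C^2\to\C^2$ that is not algebraic for the usual structure on the target. For compact $Q$ there is no such ambiguity, since a Moishezon space comes from a unique complete algebraic space \cite[Thm.~7.3]{Art}. Even then, $M$ need not be a scheme \cite[Ex.~3.14]{Greb}.
\end{ex}

\begin{rem}
Normality was used only to invoke (A2) in Lemma~\ref{slice}. At the price of a much deeper input, it can be dropped from Theorems~\ref{main} and~\ref{comparison}. By \cite[Thm.~1.1]{AHR}, for any separated $G$-variety $U$ and any $x\in U$ with reductive stabiliser $H$, there is an affine \'etale morphism $([\Spec B/H],w)\to([U/G],x)$, where $w$ is fixed by $H$, that induces an isomorphism of stabilisers at $w$. Its pull-back to $U$ is the quotient by $H$ of a $G$-torsor over $\Spec B$. It is therefore affine, and it has the properties required in Lemma~\ref{slice}.
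\end{rem}

\section{Spaces in class $\mathscr{Q}_G$}

A complex space belongs to Nemirovski's class $\mathscr{Q}_G$ if it is the analytic Hilbert quotient of $\mathscr{X}\setminus\Sigma$, where $\mathscr{X}$ is a connected Stein manifold with a holomorphic $G$-action and $\Sigma$ is an invariant analytic subset of codimension at least two. We recall how Theorem~\ref{main} yields \cite[Thm.~4.3]{Greb}. The deduction is due to Greb, and it starts from an observation of Nemirovski \cite[\S2.4]{Nem}.

\begin{cor}[Greb]
Let $Q$ be a compact space in $\mathscr{Q}_G$. Then there are a reductive subgroup $H\subset G$, a rational $H$-module $V$, and an invariant Zariski-closed subset $\Theta\subset V$ of codimension at least two, such that $Q$ is the analytification of a good quotient of $V\setminus\Theta$ by $H$.
\end{cor}

\begin{proof}
An invariant holomorphic function on $\mathscr{X}$ induces a holomorphic function on the connected compact space $Q$, so it is constant. The holomorphic slice theorem \cite{Snow} shows that a connected Stein $G$-manifold with this property is equivariantly biholomorphic to $G\times_HV$, for some reductive $H\subset G$ and some rational $H$-module $V$. Then $\Sigma=G\times_H\Theta$ for an $H$-invariant analytic subset $\Theta\subset V$ of the same codimension.

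The subspace $V\setminus\Theta$ is closed in $\mathscr{X}\setminus\Sigma$ and meets every orbit. Moreover, for $D\subset V$ open and $H$-stable, the $H$-invariant holomorphic functions on $D$ are the $G$-invariant ones on $G\times_HD$. So $V\setminus\Theta\to Q$ is an analytic Hilbert quotient for $H$, and Theorem~\ref{main} applies.
\end{proof}

\subsection*{Concluding remark}
Greb suggests that his algebraicity statements might persist for non-compact quotients when $U$ is maximal with respect to saturated inclusion \cite[\S3.7]{Greb}. Theorem~\ref{comparison} and Lemma~\ref{chow} reduce this to the question whether such a set $U$ is semialgebraic, which we leave open.

\begin{thebibliography}{HMP98}

\bibitem[AFS17]{AFS} J.~Alper, M.~Fedorchuk, and D.~I. Smyth, \emph{Second flip in the Hassett--Keel program: existence of good moduli spaces}, Compos. Math. \textbf{153} (2017), 1584--1609.

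\bibitem[AHR20]{AHR} J.~Alper, J.~Hall, and D.~Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. (2) \textbf{191} (2020), 675--738.

\bibitem[Art70]{Art} M.~Artin, \emph{Algebraization of formal moduli. II. Existence of modifications}, Ann. of Math. (2) \textbf{91} (1970), 88--135.

\bibitem[BB02]{BB} A.~Bia{\l}ynicki-Birula, \emph{Quotients by actions of groups}, Encyclopaedia Math. Sci., vol.~131, Springer, 2002, pp.~1--82.

\bibitem[BBS83]{BBS83} A.~Bia{\l}ynicki-Birula and A.~J. Sommese, \emph{Quotients by $\C^*$ and $SL(2,\C)$ actions}, Trans. Amer. Math. Soc. \textbf{279} (1983), 773--800.

\bibitem[BBS85]{BBS85} A.~Bia{\l}ynicki-Birula and A.~J. Sommese, \emph{Quotients by $\C^*\times\C^*$ actions}, Trans. Amer. Math. Soc. \textbf{289} (1985), 519--543.

\bibitem[BCR98]{BCR} J.~Bochnak, M.~Coste, and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

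\bibitem[BKT20]{BKT} B.~Bakker, B.~Klingler, and J.~Tsimerman, \emph{Tame topology of arithmetic quotients and algebraicity of Hodge loci}, J. Amer. Math. Soc. \textbf{33} (2020), 917--939.

\bibitem[F{\L}81]{FL} E.~Fortuna and S.~{\L}ojasiewicz, \emph{Sur l'alg\'ebricit\'e des ensembles analytiques complexes}, J. Reine Angew. Math. \textbf{329} (1981), 215--220.

\bibitem[Gre10a]{Gre10a} D.~Greb, \emph{Compact K\"ahler quotients of algebraic varieties and Geometric Invariant Theory}, Adv. Math. \textbf{224} (2010), 401--431.

\bibitem[Gre10b]{Gre10b} D.~Greb, \emph{Projectivity of analytic Hilbert and K\"ahler quotients}, Trans. Amer. Math. Soc. \textbf{362} (2010), 3243--3271.

\bibitem[Gre14]{Greb} D.~Greb, \emph{Complex-analytic quotients of algebraic $G$-varieties}, arXiv:1403.2097 (2014).

\bibitem[Hei91]{Hei} P.~Heinzner, \emph{Geometric invariant theory on Stein spaces}, Math. Ann. \textbf{289} (1991), 631--662.

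\bibitem[HMP98]{HMP} P.~Heinzner, L.~Migliorini, and M.~Polito, \emph{Semistable quotients}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{26} (1998), 233--248.

\bibitem[KM97]{KM} S.~Keel and S.~Mori, \emph{Quotients by groupoids}, Ann. of Math. (2) \textbf{145} (1997), 193--213.

\bibitem[Knu71]{Knu} D.~Knutson, \emph{Algebraic spaces}, Lecture Notes in Math., vol.~203, Springer, 1971.

\bibitem[Lun73]{Luna73} D.~Luna, \emph{Slices \'etales}, Bull. Soc. Math. France, M\'emoire \textbf{33} (1973), 81--105.

\bibitem[Lun76]{Luna76} D.~Luna, \emph{Fonctions diff\'erentiables invariantes sous l'op\'eration d'un groupe r\'eductif}, Ann. Inst. Fourier \textbf{26} (1976), no.~1, 33--49.

\bibitem[Nem13]{Nem} S.~Nemirovski, \emph{The Levi problem and semistable quotients}, Complex Var. Elliptic Equ. \textbf{58} (2013), 1517--1525.

\bibitem[PS09]{PS} Y.~Peterzil and S.~Starchenko, \emph{Complex analytic geometry and analytic-geometric categories}, J. Reine Angew. Math. \textbf{626} (2009), 39--74.

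\bibitem[SGA1]{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math., vol.~224, Springer, 1971.

\bibitem[Sno82]{Snow} D.~M. Snow, \emph{Reductive group actions on Stein spaces}, Math. Ann. \textbf{259} (1982), 79--97.

\bibitem[Sum74]{Sum} H.~Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. \textbf{14} (1974), 1--28.

\bibitem[Zha26]{Zhang} X.~Zhang, \emph{A Hilbert--Mumford theorem for good quotients}, arXiv:2612.01259 (2026).

\end{thebibliography}
\end{document}
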